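\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm, totalheight=25cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\eps{\epsilon}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fn{{\mathfrak n}}
\def\F{{\mathrm F}}
\def\tmod{\tau_{mod}}
\def\smod{\sigma_{mod}}
\def\Wt{W_{\tau_{mod}}}
\def\geo{\partial_{\infty}}
\def\st{\operatorname{st}}
\def\ost{\operatorname{ost}}
\def\Ad{\operatorname{Ad}}
\def\diam{\operatorname{diam}}
\def\fto{\stackrel{f}{\longrightarrow}}
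\def\Ra{\Rightarrow}

\title{A short proof of the equivalence theorem\\ for Anosov subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kapovich, Leeb and Porti showed that five higher rank versions of convex
cocompactness agree: conicality, expansion at the limit set, asymptotic
embeddedness, the Morse property and the Anosov property. We prove this by one
cycle of implications, starting from the Cartan decomposition and textbook facts
about hyperbolic groups. Word hyperbolicity is derived directly from expansion,
without Bowditch's theorem on uniform convergence groups and without a higher
rank Morse Lemma. The proof also shows that the antipodality assumption in the
first two conditions is redundant.
\end{abstract}

\tableofcontents

\section{Introduction}

Convex cocompact subgroups of rank one Lie groups can be recognized from their
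limit sets, from their dynamics, or from the coarse geometry of their orbits. The
Equivalence Theorem of Kapovich, Leeb and Porti \cite[Theorem 1.7]{KLP14} extends
these descriptions to higher rank, where they all single out the Anosov subgroups
of Labourie \cite{Labourie} and Guichard--Wienhard \cite{GW}. The purpose of this
paper is to give a short, self-contained proof of that theorem.

\medskip
We first recall the setting and the definitions of \cite{KLP14}. Let $X=G/K$ be a
symmetric space of noncompact type, and let $o$ be the point fixed by $K$. The
group $G$ is semisimple, has finite center and finitely many components, and
preserves types in the Tits building $\geo X$. Let $\De$ and $\smod$ be the
euclidean and the spherical model chamber, and $d_\De$ the $\De$-valued distance.
We fix a face $\tmod\subset\smod$ invariant under the opposition involution
$\iota$. All notions below refer to this face, and we omit the prefix ``$\tmod$-''.

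The simplices of type $\tmod$ in $\geo X$ are called {\em flags}. They form a
compact manifold $\F=\operatorname{Flag}(\tmod)$, on which we choose a Riemannian
metric. For $g\in G$ and $\tau\in\F$, we write $\|dg\|_\tau$ for the norm of the
differential of $g$ at $\tau$, and $\eps(g,\tau)=1/\|dg^{-1}\|_{g\tau}$ for the
{\em expansion factor}. The {\em Weyl cone} $V(x,\st(\tau))$ is the union of the
rays from $x\in X$ to the chambers containing $\tau$. The rays whose types lie in
a given subset $\Theta\subset\smod$ form the subcone $V(x,\st_\Theta(\tau))$.

\begin{dfn}[Regularity and limit set]\label{dfn:reg}
A sequence $(g_n)$ in $G$ is {\em regular} if the distance from $d_\De(o,g_no)$ to
the faces of $\De$ not containing $\tmod$ tends to infinity. A {\em shadow
sequence} for it is a sequence of flags $\tau_n$ with $d(g_no,V(o,\st(\tau_n)))$
bounded. A regular sequence {\em flag converges} to $\tau$ if its shadow sequences
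converge to $\tau$. It does so {\em conically} if the constant sequence $(\tau)$
is a shadow sequence.

A discrete subgroup $\Ga\subset G$ is {\em regular} if all sequences of distinct
elements of $\Ga$ are regular. Their flag limits form the {\em limit set}
$\La\subset\F$. The subgroup is {\em non-elementary} if $|\La|\geq3$.
\end{dfn}

\begin{dfn}[Asymptotic conditions]
A regular subgroup $\Ga$ is

(i) {\em antipodal} if distinct flags in $\La$ are always opposite;

(ii) {\em conical} if each flag in $\La$ is a conical limit of a sequence in $\Ga$;

(iii) {\em expanding} if each flag in $\La$ has a neighborhood in $\F$ on which
some element of $\Ga$ stretches all distances by at least some factor $c>1$;

(iv) {\em asymptotically embedded} if it is antipodal and word hyperbolic, and
$\geo\Ga$ is equivariantly homeomorphic to $\La$.
\end{dfn}

\begin{dfn}[Anosov, {\cite[\S6.5.1]{KLP14}}]
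A word hyperbolic subgroup $\Ga\subset G$ is {\em Anosov} if there are a
continuous equivariant map $\beta:\geo\Ga\to\F$, taking distinct points to
opposite flags, and constants $A,C>0$ such that
\begin{equation}\label{eq:anosov}
\eps\bigl(q(n)^{-1},\beta(q(+\infty))\bigr)\geq Ae^{Cn}
\end{equation}
for all geodesic rays $q:\N\to\Ga$ with $q(0)=1$ and all $n\geq0$.
\end{dfn}

Let $\ost(\tmod)$ be the union of the open faces of $\smod$ whose closures contain
$\tmod$, and let $\Wt$ be the stabilizer of $\tmod$ in the Weyl group. From now
on, $\Theta$ stands for a compact $\iota$-invariant subset of $\ost(\tmod)$ which
is {\em Weyl convex}, meaning that $\Wt\Theta$ is convex. If a segment $xy$ has
type in $\Theta$, then $y\in V(x,\st_\Theta(\tau))$ and
$x\in V(y,\st_\Theta(\tau'))$ for unique flags $\tau,\tau'$. The intersection of
these two cones is the {\em $\Theta$-diamond} with tips $x,y$.

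\begin{dfn}[Morse, {\cite[\S\S7.3--7.5]{KLP14}}]
A word hyperbolic subgroup $\Ga\subset G$ is {\em Morse} if the orbit map
$\ga\mapsto\ga o$ is a quasi-isometric embedding and the following holds for some
$\Theta$. The image of each quasigeodesic segment in $\Ga$ lies within distance
$D$ of a $\Theta$-diamond whose tips are within distance $D$ of the endpoints of
the image. Here $D$ depends only on the quasigeodesic constants.
\end{dfn}

The result to be proved is the following.

\begin{thm}[Equivalence]\label{thm:main}
Let $\Ga\subset G$ be a non-elementary regular discrete subgroup. Then each of the
following conditions implies all the others:

1. $\Ga$ is conical and antipodal (RCA).

2. $\Ga$ is expanding and antipodal.

3. $\Ga$ is asymptotically embedded.

4. $\Ga$ is Morse.

5. $\Ga$ is Anosov.

\noindent
Moreover, antipodality can be omitted from 1 and 2.
\end{thm}

The last assertion is not part of the original theorem. It is suggested as
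plausible in \cite[\S6.2]{KLP14}, and we are not aware of an earlier proof. (For
characterizations without antipodality among {\em uniformly} regular subgroups,
see \cite{KLP18,KL}.) Since condition 3 includes antipodality, the whole theorem
follows from the cycle
\begin{equation}\label{eq:cycle}
\text{expanding}\Ra\text{asymptotically embedded}\Ra\text{Anosov}
\Ra\text{Morse}\Ra\text{conical}\Ra\text{expanding}.
\end{equation}

The difficulty lies in the first arrow, where a group not even known to be
finitely generated must be shown to be word hyperbolic. In \cite{KLP14} and in the
streamlined version \cite{KLP17}, this is done by passing to the convergence
action on $\La$ and quoting two substantial theorems: conical convergence actions
are uniform \cite{Bowditch,Tukia}, and uniform convergence groups are hyperbolic
\cite{Bowditch}. Later work obtains hyperbolicity from linear growth of the
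regularity along the group. It uses either the higher rank Morse Lemma
\cite{KLP18}, or the Bochi--Gourmelon theorem on dominated splittings followed by
Bowditch's theorem \cite{BPS}.

We need none of these results. To each $\ga\in\Ga$ we attach a number $m(\ga)$
measuring its regularity and a small ball $B_\ga\subset\F$ around its shadow.
Expansion lets us split off a letter, $\ga=s\ga'$, so that
\[
m(\ga')\leq m(\ga)-1\qquad\text{and}\qquad sB_{\ga'}\subset B_\ga .
\]
The inequality yields finite generation and shows that the ends of a geodesic far
from $1$ have nearly {\em equal} shadows. The inclusion leads to the fact that the
ends of a long geodesic through $1$ have {\em opposite} shadows. Slim triangles,
the boundary homeomorphism and antipodality follow at once. The other four arrows
are short computations with the Cartan decomposition. They do not require the
convexity of Weyl cones, the Jacobi field estimates or the straight sequences of
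\cite{KLP14}. The local-to-global principle of that paper is a separate result,
which is neither used nor reproved here.

\medskip
Several ingredients are borrowed. Splitting off letters adapts Sullivan's coding
of limit points \cite[\S9]{Sullivan}, see also \cite{KKL}; we code group elements
instead. Contraction estimates like those in section~\ref{sec:contr} are well
known, compare \cite{Benoist}, \cite[\S5.2]{KLP14} and the appendix of \cite{BPS}.
Lemma~\ref{lem:remote} is the argument of Floyd \cite{Floyd} and Karlsson
\cite{Karlsson}; such summations are applied to flag manifolds in
\cite{GGKW,BPS,Tsouvalas}. The compactness step in Proposition~\ref{prop:anosov}
parallels \cite[\S6.5.2]{KLP14}, and the use of the Levi subgroup in
Proposition~\ref{prop:morse} is close to \cite[\S3]{GW}. What we believe to be new
is the route from expansion to hyperbolicity in section~\ref{sec:hyp}.

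\medskip
{\bf Organization of the paper.} Section~\ref{sec:prelim} lists the standard facts
that we quote and derives the contraction estimates. Section~\ref{sec:hyp} proves
the first arrow in \eqref{eq:cycle}, and section~\ref{sec:rest} the other four.

\section{Geometric preliminaries}\label{sec:prelim}

\subsection{Roots, flags and Weyl cones}

We realize $\De$ as a closed chamber in a Cartan subspace $\fa$ of the Lie algebra
$\fg$ of $G$, and $\smod$ as the set of unit vectors in $\De$. Let $\Si$ be the
set of roots which are positive on the interior of $\tmod$, and put
\[
m(H)=\min_{\al\in\Si}\al(H),\qquad H\in\fa .
\]
This function is Lipschitz and invariant under $\Wt$ and $\iota$. On $\De$ the
minimum is attained at a simple root, so there $m$ is comparable to the distance
from the faces not containing $\tmod$. In particular,
$\ost(\tmod)=\smod\cap\{m>0\}$. The group $\Wt$ is generated by the reflections in
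the simple roots outside $\Si$, so each of its orbits has a point where these
roots are nonnegative. Hence
\begin{equation}\label{eq:star}
\{m\geq0\}=\Wt\De .
\end{equation}
For $\delta>0$, the set $\Theta_\delta=\smod\cap\{m\geq\delta\}$ is compact and
$\iota$-invariant. It is also Weyl convex: by \eqref{eq:star}, $\Wt\Theta_\delta$
is the intersection of the convex spherical caps $\{\al\geq\delta\}$, $\al\in\Si$.

Let $\tau_\pm\in\F$ be the simplices $\pm\tmod$ in the boundary of the flat
$e^{\fa}o$. For $\tau\in\F$, let $C(\tau)\subset\F$ be the set of flags opposite
to $\tau$. It is open and dense, and does not contain $\tau$. We use the following
standard structure theory, see \cite[Ch.~2]{Eberlein}, \cite[Ch.~VII]{Knapp} and,
for the inequality in (S1), \cite[Lemma 2.3]{Kassel}.

\begin{itemize}
\item[(S1)] Every $g\in G$ has a Cartan decomposition $g=ke^{\mu(g)}k'$ with
$k,k'\in K$ and $\mu(g)=d_\De(o,go)\in\De$. One has
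$|\mu(bgb')-\mu(g)|\leq d(o,bo)+d(o,b'o)$. The group $K$ is transitive on $\F$, and
\[
V(o,\st(\tau))=\{ke^Ho:\ k\in K,\ k\tau_+=\tau,\ H\in\De\}.
\]
\item[(S2)] Let $\fn=\bigoplus_{\al\in\Si}\fg_{-\al}$. Then $\phi(Y)=e^Y\tau_+$
defines a diffeomorphism $\phi:\fn\to C(\tau_-)$, and
$e^H\phi(Y)=\phi(\Ad(e^H)Y)$ for $H\in\fa$.
\item[(S3)] $G$ is transitive on the manifold of pairs of opposite flags. The
stabilizer of $(\tau_-,\tau_+)$ is $L=K_Le^{\fa}K_L$, where $K_L=K\cap L$. The
group $K_L$ contains representatives of all elements of $\Wt$.
\end{itemize}

We give $\fg$ its usual $K$-invariant inner product, for which the root spaces are
orthogonal, and $\F$ the $K$-invariant metric for which $d\phi_0$ is an isometry.
This loses no generality. The Anosov condition clearly does not depend on the
metric, and Lemma~\ref{lem:inf} shows the same for expansion. By (S2),
\begin{equation}\label{eq:norm}
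\|\Ad(e^H)|_{\fn}\|=e^{-m(H)}\quad\text{and}\quad
\eps(e^{-H},\tau_+)=e^{m(H)}\qquad\text{for all }H\in\fa .
\end{equation}
We will often use the chain rule in the form
$\eps(gh,\tau)\geq\eps(g,h\tau)\,\eps(h,\tau)$.

For each $g\in G$ we choose a Cartan decomposition and define the {\em regularity}
and the {\em shadow} of $g$ by
\[
m(g)=m(\mu(g))\geq0,\qquad g^+=k\tau_+ .
\]
Then $m(g^{-1})=m(g)$, and multiplying $g$ by bounded elements changes $m(g)$ by a
bounded amount. If $m(g)>0$, then $g^+$ is the only flag $\tau$ with
$go\in V(o,\st(\tau))$, and consequently $(g^{-1})^+=k'^{-1}\tau_-$. A sequence
$(g_n)$ is regular if and only if $m(g_n)\to\infty$. We write $g_n\fto\tau$ if, in
addition, $g_n^+\to\tau$. We will see after Corollary~\ref{cor:pert} that this is
flag convergence.

\subsection{Contraction on the flag manifold}\label{sec:contr}

The set $Z=\F-C(\tau_-)$ is compact and invariant under $e^{\fa}$. Put
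$r_0=d(\tau_+,Z)>0$.

\begin{lem}[Contraction]\label{lem:contr}
Suppose that $g_n^{-1}\fto\hat\tau$.

(i) If $\xi_n\to\xi\in C(\hat\tau)$, then both $d(g_n\xi_n,g_n^+)$ and
$\|dg_n\|_{\xi_n}$ are $O(e^{-m(g_n)})$.

(ii) If $\xi$ is the image of $\hat\tau$ under the point reflection at $o$, then
$e^{m(g_n)}\|dg_n\|_{\xi}\to1$.

(iii) If $U\subset\F$ is open and $\diam(g_nU)\leq r_0/2$ for all large $n$, then
$U\subset C(\hat\tau)$.
\end{lem}

\begin{proof}
Write $g_n=k_ne^{H_n}k_n'$ and $A_n=\Ad(e^{H_n})|_{\fn}$, so that
$\|A_n\|=e^{-m(g_n)}$. It is enough to find, in every subsequence, a further
subsequence for which the claims hold. We may thus assume that $k_n'\to k'$, and
then $k'\hat\tau=\tau_-$.

(i) For large $n$ we have $k_n'\xi_n=\phi(Y_n)$, where $(Y_n)$ converges in $\fn$.
Since $K$ acts isometrically,
\[
d(g_n\xi_n,g_n^+)=d(\phi(A_nY_n),\phi(0)),\qquad
\|dg_n\|_{\xi_n}=\|d\phi_{A_nY_n}\circ A_n\circ(d\phi_{Y_n})^{-1}\| .
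\]
Both quantities are $O(\|A_n\|)$.

(ii) The point reflection commutes with $K$, so $k'\xi=\tau_+$. Taking $\xi_n=\xi$
above, we get $Y_n\to0$. Both differentials of $\phi$ in the last formula
therefore tend to the isometry $d\phi_0$.

(iii) Suppose that $\eta\in U-C(\hat\tau)$, so that $k'\eta\in Z$. The flags
$\eta_n=k_n'^{-1}k'\eta$ eventually lie in $U$, and $g_n\eta_n\in k_nZ$ has
distance at least $r_0$ from $g_n^+$. By density, $U$ also contains a flag
$\xi\in C(\hat\tau)$, and $d(g_n\xi,g_n^+)\to0$ by (i). This contradicts the bound
on the diameter.
\end{proof}

Next we determine how shadow and regularity respond to multiplication. Part (iii)
turns expansion into a loss of regularity.

\begin{cor}[Perturbation]\label{cor:pert}
Let $(g_n)$ be a regular sequence and $h\in G$.

(i) If $(b_n)$ is bounded in $G$, then $d((g_nb_n)^+,g_n^+)=O(e^{-m(g_n)})$.

(ii) If $g_n\fto\tau$, then $hg_n\fto h\tau$.

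(iii) If $g_n\fto\tau$, then $\liminf\,(m(g_n)-m(hg_n))\geq\log\eps(h,\tau)$.
\end{cor}

\begin{proof}
As before we may pass to subsequences, and we assume that $g_n^{-1}\fto\hat\tau$.

(i) Assume also that $b_n\to b$ and $(g_nb_n)^{-1}\fto\hat\tau'$. Choose
$\xi\in C(\hat\tau')\cap b^{-1}C(\hat\tau)$. By Lemma~\ref{lem:contr}(i), the flag
$g_nb_n\xi$ is within $O(e^{-m(g_n)})$ of both $(g_nb_n)^+$ and $g_n^+$.

(ii) By (i), also $(hg_n)^{-1}=g_n^{-1}h^{-1}\fto\hat\tau$. Let
$\xi\in C(\hat\tau)$ be as in Lemma~\ref{lem:contr}(ii). By
Lemma~\ref{lem:contr}(i), $g_n\xi\to\tau$ and $d(hg_n\xi,(hg_n)^+)\to0$.

(iii) With the same $\xi$, apply Lemma~\ref{lem:contr}(ii) to $(g_n)$ and
$(hg_n)$:
\[
e^{m(g_n)-m(hg_n)}=(1+o(1))\frac{\|d(hg_n)\|_\xi}{\|dg_n\|_\xi}
\geq(1+o(1))\,\eps(h,g_n\xi)\longrightarrow\eps(h,\tau).\qedhere
\]
\end{proof}

By (S1), $(\tau_n)$ is a shadow sequence of a regular sequence $(g_n)$ exactly
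when
\begin{equation}\label{eq:shadow}
g_n=k_ne^{H_n}b_n\quad\text{with } k_n\in K,\ k_n\tau_+=\tau_n,\ H_n\in\De
\text{ and $(b_n)$ bounded.}
\end{equation}
In that case $\tau_n=(g_nb_n^{-1})^+$ for large $n$, so $d(\tau_n,g_n^+)\to0$ by
(i). Thus $\fto$ is the flag convergence of Definition~\ref{dfn:reg}. The limit
set of a regular subgroup $\Ga$ is therefore the accumulation set of the family
$(\ga^+)_{\ga\in\Ga}$. It is compact, and it is $\Ga$-invariant by (ii).

\begin{lem}[Infinitesimal expansion]\label{lem:inf}
For any Riemannian metric on $\F$, a regular subgroup $\Ga$ is expanding if and
only if $\sup_{\ga\in\Ga}\eps(\ga,\tau)=\infty$ for all $\tau\in\La$. In
particular, being expanding does not depend on the metric.
\end{lem}

\begin{proof}
Let $\Ga$ be expanding. By compactness there is one $c>1$ such that each
$\tau\in\La$ admits $\ga\in\Ga$ with $\eps(\ga,\tau)\geq c$. As $\La$ is
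invariant, the chain rule produces expansion factors $\geq c^n$ for all $n$.
Conversely, if $\eps(\ga,\tau)>2$, then $\ga^{-1}$ is $\frac12$-Lipschitz near
$\ga\tau$.
\end{proof}

\subsection{Hyperbolic groups}

Geodesics in a finitely generated group are discrete geodesics for a word metric
$d_\Ga$. We put $|\ga|=d_\Ga(1,\ga)$ and write $[a,b]$ for any geodesic from $a$
to $b$. The group is word hyperbolic if its geodesic triangles are uniformly slim.
For an infinite hyperbolic group $\Ga$ we use three basic facts, see
\cite[III.H.1 and III.H.3]{BH}.

\begin{itemize}
\item[(H1)] A quasigeodesic is Hausdorff close to any geodesic with the same
endpoints, uniformly in terms of the quasigeodesic constants.
\item[(H2)] $\Ga$ acts by homeomorphisms on the compact metrizable space
$\bar\Ga=\Ga\cup\geo\Ga$. The ideal endpoint of a ray depends continuously on the
ray, for pointwise convergence. Suppose that the two endpoints of a sequence of
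geodesics converge to $\zeta,\zeta'\in\geo\Ga$. Then the distance of these
geodesics from $1$ tends to infinity if $\zeta=\zeta'$, and is bounded otherwise.
\item[(H3)] Any two elements $a,b$ are uniformly close to a common complete
geodesic.
\end{itemize}

For (H3), take complete geodesics through $a$ and through $b$. If $d_\Ga(a,b)$ is
small, either will do. Otherwise, a suitable half of each prolongs $[a,b]$ to a
uniform quasigeodesic, and (H1) applies.

\section{Expansion implies hyperbolicity}\label{sec:hyp}

In this section, $\Ga\subset G$ is an infinite regular expanding subgroup. We
assume neither finite generation nor antipodality.

\subsection{Descent}

\begin{lem}[Descent]\label{lem:descent}
There are a radius $r\in(0,r_0/4)$ and a finite symmetric set $S\subset\Ga$ such
that the open balls $B_\ga=B(\ga^+,r)\subset\F$ have the following property. For
every $\ga\in\Ga-S$ there is $s\in S$ with
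\begin{equation}\label{eq:descent}
m(s^{-1}\ga)\leq m(\ga)-1\qquad\text{and}\qquad sB_{s^{-1}\ga}\subset B_\ga .
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:inf}, each $\tau\in\La$ admits $s\in\Ga$ with
$\|ds\|_{s^{-1}\tau}<\frac13$. Since $\La$ is compact, there are a finite set
$S\subset\Ga$ and $r\in(0,r_0/4)$ such that each $\tau\in\La$ admits $s\in S$ with
\[
\|ds\|\leq\tfrac13\quad\text{on }B(s^{-1}\tau,2r).
\]
Consider a sequence $\ga_n\fto\tau$ in $\Ga$, and take this $s$. By
Corollary~\ref{cor:pert}, $s^{-1}\ga_n\fto s^{-1}\tau$ and
\[
\liminf\,(m(\ga_n)-m(s^{-1}\ga_n))\geq\log3>1 .
\]
Moreover, for large $n$,
\[
sB_{s^{-1}\ga_n}\subset sB(s^{-1}\tau,2r)\subset B(\tau,2r/3)\subset B_{\ga_n}.
\]
So $\ga_n$ satisfies \eqref{eq:descent} for large $n$. By regularity, every
infinite subset of $\Ga$ contains a flag convergent sequence. Hence only finitely
many $\ga$ admit no $s\in S$ with \eqref{eq:descent}. We add these to $S$, and
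then add inverses.
\end{proof}

Apply the lemma to $\ga$, then to $s^{-1}\ga$, and so on. Since $m\geq0$, we reach
an element of $S$ after $k\leq m(\ga)$ steps. Thus $\ga=s_1\cdots s_k\ga'$ with
all factors in $S$. It follows that $S$ generates $\Ga$, and for its word metric
\begin{equation}\label{eq:linear}
|\ga|\leq m(\ga)+1 .
\end{equation}
Composing the inclusions in \eqref{eq:descent}, we see that the prefixes
$g_i=s_1\cdots s_i$, $0\leq i\leq k$, satisfy $g_iB_{g_i^{-1}\ga}\subset B_\ga$.

Fix one such factorization for each $\ga$. For $a,b\in\Ga$, define the {\em
descent path} $p(a,b)=(ag_0,\dots,ag_k)$ using the prefixes of $\ga=a^{-1}b$. It
starts at $a$, has steps of length at most $1$, and ends within distance $1$ of
$b$. Left translates of descent paths are descent paths. The path passes through
$1$ when $a^{-1}$ is one of the prefixes, and therefore
\begin{equation}\label{eq:nested}
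1\in p(a,b)\quad\Longrightarrow\quad a^{-1}B_b\subset B_{a^{-1}b}.
\end{equation}

\subsection{The ends of geodesics}

We draw one consequence from \eqref{eq:linear} and one from \eqref{eq:nested}.

\begin{lem}[Remote geodesics look small]\label{lem:remote}
There is a constant $C$ such that $d(a^+,b^+)\leq Ce^{-R/2}$ for every geodesic
$[a,b]$ at distance $R$ from $1$.
\end{lem}

\begin{proof}
Apply Corollary~\ref{cor:pert}(i) to an enumeration of $\Ga$ and use
\eqref{eq:linear}. This gives $C'$ with $d((\ga s)^+,\ga^+)\leq C'e^{-|\ga|}$ for
all $\ga\in\Ga$ and $s\in S$. Parametrize the geodesic as $i\mapsto q(i)$ with
$|q(0)|=R$. Then $|q(i)|\geq R$ and $|i|\leq|q(0)|+|q(i)|\leq2|q(i)|$, so
$|q(i)|\geq R/2+|i|/4$. Summing along the geodesic, we get
$d(a^+,b^+)\leq C'e^{-R/2}\sum_{i\in\Z}e^{-|i|/4}$.
\end{proof}

\begin{lem}[Descent paths have opposite ends]\label{lem:opp}
Let $a_n\fto\xi$ and $b_n\fto\eta$ be sequences in $\Ga$. If $d_\Ga(1,p(a_n,b_n))$
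is bounded, then $\xi$ and $\eta$ are opposite.
\end{lem}

\begin{proof}
A subsequence of the paths has a common vertex. Translating it to $1$, as
Corollary~\ref{cor:pert}(ii) permits, we may assume that $1\in p(a_n,b_n)$. For
large $n$, the ball $U=B(\eta,r/2)$ lies in $B_{b_n}$. Then
$\diam(a_n^{-1}U)\leq2r<r_0/2$ by \eqref{eq:nested}. Lemma~\ref{lem:contr}(iii),
with $g_n=a_n^{-1}$, gives $U\subset C(\xi)$.
\end{proof}

No flag is opposite to itself. The two lemmas therefore force geodesics to follow
descent paths, and we obtain:

\begin{prop}[Dichotomy]\label{prop:dich}
Let $a_n\fto\xi$ and $b_n\fto\eta$ be sequences in $\Ga$. If
$d_\Ga(1,[a_n,b_n])$ tends to infinity, then $\xi=\eta$. If it is bounded, then
$\xi$ and $\eta$ are opposite.
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:remote}.

For the second, we claim that there is $R$ such that, for every geodesic $[a,b]$,
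all vertices of $p(a,b)$ are within distance $R$ of it. Otherwise, after
translating, we find $a_n',b_n'$ with $1\in p(a_n',b_n')$ and
$d_\Ga(1,[a_n',b_n'])\to\infty$. Then $|a_n'|,|b_n'|\to\infty$, so along a
subsequence both sequences flag converge. The limits are equal by
Lemma~\ref{lem:remote} and opposite by Lemma~\ref{lem:opp}, which is impossible.

Now mark, for each vertex of $p(a,b)$, a nearest point on $[a,b]$. The first mark
is $a$, consecutive marks are at most $2R+1$ apart, and the last is within $R+1$
of $b$. So each point of $[a,b]$ is within $R+1$ of a mark, and hence within
$2R+1$ of $p(a,b)$. If $d_\Ga(1,[a_n,b_n])$ is bounded, then so is
$d_\Ga(1,p(a_n,b_n))$, and Lemma~\ref{lem:opp} applies.
\end{proof}

\subsection{Slim triangles and the boundary map}

\begin{thm}[Expanding implies asymptotically embedded]\label{thm:hyp}
The group $\Ga$ is word hyperbolic and antipodal, and there is an equivariant
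homeomorphism $\geo\Ga\to\La$.
\end{thm}

\begin{proof}
Suppose that triangles are not uniformly slim. After translating, we find
triangles with vertices $a_n,b_n,c_n$ such that $1\in[a_n,b_n]$, while the
distance from $1$ to the other two sides tends to infinity. Then
$|a_n|,|b_n|\to\infty$, and Lemma~\ref{lem:remote} gives
\[
d(a_n^+,b_n^+)\leq d(a_n^+,c_n^+)+d(c_n^+,b_n^+)\to0 .
\]
Along a subsequence, $a_n$ and $b_n$ thus converge to the same flag. This
contradicts Proposition~\ref{prop:dich}. Hence $\Ga$ is hyperbolic.

Let $E\subset\geo\Ga\times\La$ be the set of limits in $\bar\Ga\times\F$ of
sequences $(\ga_n,\ga_n^+)$ with $|\ga_n|\to\infty$. It is compact and projects
onto both factors. It is $\Ga$-invariant by Corollary~\ref{cor:pert}(ii). Let
$(\zeta,\xi)$ and $(\zeta',\xi')$ be points of $E$. By (H2) and
Proposition~\ref{prop:dich}, the flags $\xi,\xi'$ are equal if $\zeta=\zeta'$ and
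opposite if $\zeta\neq\zeta'$. So $\Ga$ is antipodal and $E$ is the graph of an
equivariant bijection $\geo\Ga\to\La$. As $E$ is compact, this bijection is a
homeomorphism.
\end{proof}

\section{The Anosov and Morse conditions}\label{sec:rest}

\subsection{Expansion along rays}

\begin{prop}[Asymptotically embedded implies Anosov]\label{prop:anosov}
Every non-elementary asymptotically embedded subgroup $\Ga$ is Anosov.
\end{prop}

\begin{proof}
Let $\beta:\geo\Ga\to\La$ be an equivariant homeomorphism. It takes distinct
points to opposite flags. On the compact space of geodesic rays $q$ with $q(0)=1$,
consider the continuous functions
\[
f_n(q)=\log\eps\bigl(q(n)^{-1},\beta(q(+\infty))\bigr).
\]

We first show that $\sup_nf_n(q)=\infty$ for each $q$. Let $\zeta=q(+\infty)$.
Choose a subsequence $(g_n)$ of $(q(n))$ with $g_n\fto\tau$ and
$g_n^{-1}\fto\hat\tau$, and such that $g_n^{-1}\to\zeta_-$ and
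$g_n^{-1}\zeta\to\zeta_+$ in $\bar\Ga$. The rays $g_n^{-1}q$ pass through $1$, so
$\zeta_-\neq\zeta_+$ by (H2).

Since $|\geo\Ga|\geq3$, there is $\zeta'\neq\zeta$ with $\beta(\zeta')\neq\tau$. A
ray $q'$ from $1$ to $\zeta'$ diverges from $q$. Thus
$d_\Ga(1,g_n^{-1}q')\to\infty$, and $g_n^{-1}\zeta'\to\zeta_-$ by (H2). On the
other hand, $\beta(\zeta')\in C(\tau)$ by antipodality, so
$g_n^{-1}\beta(\zeta')\to\hat\tau$ by Lemma~\ref{lem:contr}(i). Hence
$\hat\tau=\beta(\zeta_-)$. The flags $\xi_n=g_n^{-1}\beta(\zeta)$ therefore
converge to $\beta(\zeta_+)\in C(\hat\tau)$, and Lemma~\ref{lem:contr}(i) gives
\[
\eps(g_n^{-1},\beta(\zeta))=1/\|dg_n\|_{\xi_n}\to\infty .
\]

It remains to make the growth uniform. By compactness, there is $N$ such that each
$q$ has $f_n(q)>1$ for some $n\in\{1,\dots,N\}$. The chain rule gives
\[
f_{n+k}(q)\geq f_n(q)+f_k\bigl(q(n)^{-1}q(n+\cdot)\bigr).
\]
We can thus cut $[0,n]$ successively into intervals of length at most $N$, each
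contributing more than $1$ to $f_n(q)$, and a remainder of length less than $N$,
whose contribution is uniformly bounded below. Hence
$f_n(q)\geq n/N-\mathrm{const}$, which is \eqref{eq:anosov}.
\end{proof}

\subsection{Diamonds}

\begin{prop}[Anosov implies Morse]\label{prop:morse}
Every infinite Anosov subgroup $\Ga$ is Morse.
\end{prop}

\begin{proof}
Let $q:\Z\to\Ga$ be a complete geodesic and $\xi_\pm=\beta(q(\pm\infty))$. All
constants below are independent of $q$.

The pairs of endpoints of the complete geodesics through $1$ form a compact set,
which $\beta$ maps to a compact set of pairs of opposite flags. By (S3), we can
therefore write $q(i)^{-1}\xi_\pm=b_i\tau_\pm$ with $b_i$ in a fixed compact
subset of $G$. Put $u_i=q(i)b_i$ and $x_i=u_io$. Then $u_i\tau_\pm=\xi_\pm$, and
$x_i$ is uniformly close to $q(i)o$.

For $i<j$, the element $h=u_i^{-1}u_j$ lies in $L$. Write $h=ke^Hk'$ with
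$k,k'\in K_L$ and $H\in\fa$. The ray $q(i)^{-1}q(i+\cdot)$ starts at $1$, and
$\beta$ maps its endpoint to $b_i\tau_+$. By \eqref{eq:norm}, the chain rule and
\eqref{eq:anosov},
\[
e^{m(H)}=\eps(h^{-1},\tau_+)
\geq\mathrm{const}\cdot\eps\bigl(q(j)^{-1}q(i),b_i\tau_+\bigr)
\geq\mathrm{const}\cdot e^{C(j-i)} .
\]
The orbit map is Lipschitz, so there are $c,c'>0$ and an integer $N\geq1$ such
that
\begin{equation}\label{eq:levi}
m(H)\geq c(j-i)\quad\text{and}\quad |H|=d(x_i,x_j)\leq c'(j-i)
\qquad\text{whenever } j-i\geq N .
\end{equation}
For such $i,j$ we may take $H\in\De$, by \eqref{eq:star} and (S3). Then $H/|H|$
lies in $\Theta=\Theta_{c/c'}$. Consequently, $ho=ke^Ho\in V(o,\st_\Theta(\tau_+))$
and, as $\Theta$ is $\iota$-invariant,
$h^{-1}o=k'^{-1}e^{-H}o\in V(o,\st_\Theta(\tau_-))$. Applying $u_i$ and $u_j$
respectively, we obtain
\[
x_j\in V(x_i,\st_\Theta(\xi_+))\quad\text{and}\quad
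x_i\in V(x_j,\st_\Theta(\xi_-))\qquad\text{whenever } j-i\geq N .
\]
So for all $i\leq j$, the points $x_i,\dots,x_j$ lie in the $\Theta$-diamond with
tips $x_{i-N}$ and $x_{j+N}$.

By (H3) and (H1), every quasigeodesic segment in $\Ga$ is uniformly close to a
segment $q([i,j])$ of some complete geodesic, with endpoints close to $q(i)$ and
$q(j)$. The diamond just found has the required properties for it. Finally,
$|H|\geq\mathrm{const}\cdot m(H)$, so \eqref{eq:levi} and (H3) show that the orbit
map is a quasi-isometric embedding.
\end{proof}

\subsection{Conicality}

\begin{prop}[Morse implies conical]\label{prop:conical}
Every Morse subgroup $\Ga$ is regular and conical.
\end{prop}

\begin{proof}
Let $D$ be the Morse constant for geodesics. Applying the definition to $[1,\ga]$
and using (S1), we see that $\mu(\ga)$ is within $2D$ of the cone over $\Theta$.
As $m$ has a positive minimum on $\Theta$ and the orbit map is proper, $\Ga$ is
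regular.

Let $\ga_n\fto\tau\in\La$. The image of $[1,\ga_n]$ lies within $D$ of a cone
$V(y_n,\st(\tau_n))$ with $d(y_n,o)\leq D$. The distance between asymptotic rays
does not increase, so the image lies within $2D$ of $V(o,\st(\tau_n))$. In
particular, $(\tau_n)$ is a shadow sequence of $(\ga_n)$, and $\tau_n\to\tau$. We
can thus write $V(o,\st(\tau_n))=k_nV(o,\st(\tau))$ with $k_n\to1$ in $K$. A
subsequence of the geodesics $[1,\ga_n]$ converges pointwise to a ray $q$, and all
points $q(i)o$ lie within $2D$ of $V(o,\st(\tau))$. Hence $q(i)\fto\tau$ conically.
\end{proof}

\begin{prop}[Conical implies expanding]\label{prop:exp}
Every regular conical subgroup $\Ga$ is expanding.
\end{prop}

\begin{proof}
Let $\tau\in\La$, and let $\ga_n\fto\tau$ conically. Write $\ga_n=k_ne^{H_n}b_n$
as in \eqref{eq:shadow}, with $k_n\tau_+=\tau$. By \eqref{eq:norm} and regularity,
\[
\eps(\ga_n^{-1},\tau)\geq\mathrm{const}\cdot\eps(e^{-H_n},\tau_+)
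=\mathrm{const}\cdot e^{m(H_n)}\to\infty .
\]
Now apply Lemma~\ref{lem:inf}.
\end{proof}

Theorem~\ref{thm:hyp} and Propositions~\ref{prop:anosov}, \ref{prop:morse},
\ref{prop:conical} and~\ref{prop:exp} are the five arrows of \eqref{eq:cycle}.
This proves Theorem~\ref{thm:main}.\qed

\begin{rem}
The argument also gives the supplements to the theorem found in \cite{KLP14}.

(i) By \eqref{eq:linear}, the quantities $|\ga|$, $m(\ga)$ and $d(o,\ga o)$ are
coarsely proportional. So the subgroups in Theorem~\ref{thm:main} are undistorted
and uniformly regular, which is \cite[Theorem 1.8]{KLP14}.

(ii) Propositions~\ref{prop:morse} and~\ref{prop:conical} do not assume
regularity. It is therefore automatic in conditions 4 and 5.

(iii) The last paragraph of the proof of Proposition~\ref{prop:anosov} uses only
that $\beta$ is continuous and equivariant and that $\sup_nf_n(q)=\infty$ for each
ray. So the non-uniform Anosov condition of \cite[\S6.5.2]{KLP14}, which asks only
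for unbounded expansion along each ray, implies the Anosov condition.
\end{rem}

\end{document}
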